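\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=\rm(\alph*),leftmargin=0.35in,itemsep=3pt}

\newcommand{\restr}{\upharpoonright}
\newcommand{\concat}{{}^\smallfrown}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LC}{\mathcal{C}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\avec}[1]{\mathfrak{a}_{\mathrm{vec},#1}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
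\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{Madness depends on the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least size of an infinite maximal almost disjoint family of block subspaces of a countable vector space can depend on the field of scalars. Given a countably infinite field $K$, we force this cardinal to be $\aleph_2$ over $K$, while over the field of order $2$ it is equal to an arbitrarily large continuum, as is $\fa$. This answers two questions of Smythe.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A family of infinite subsets of $\omega$ is \emph{almost disjoint} if any two of its members have finite intersection, and \emph{mad} if it is maximal with this property. The least size of an infinite mad family is denoted by $\fa$; see \cite{Blass} for this and the other standard cardinal invariants.

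These notions have a linear counterpart. Let $F$ be a countable, possibly finite, field and let $E_F=\bigoplus_{n\in\omega}F$. The \emph{support} $\supp(x)$ of a vector is the set of its nonzero coordinates. For nonzero $x$ and $y$, write $x>m$ if $\min\supp(x)>m$, and $x<y$ if $y>\max\supp(x)$. A \emph{block sequence} is a $<$-increasing sequence of nonzero vectors, and a \emph{block subspace} is the span of an infinite block sequence.

\begin{defn}
Infinite-dimensional subspaces of $E_F$ are \emph{almost disjoint} when their intersection has finite dimension. A family of pairwise almost disjoint subspaces is \emph{mad} if no infinite-dimensional subspace is almost disjoint from all of its members. The least size of an infinite mad family of block subspaces of $E_F$ is denoted by $\avec{F}$.
\end{defn}

For the field $\F_2$ of order $2$, this is the cardinal $\fa_{\mathrm{FIN}}$ of Brendle and Garc\'ia \'Avila \cite{BGA}, who proved that it is at least $\nonM$. Smythe \cite{Smythe} introduced $\avec{F}$ in general and extended this bound to every $F$, so that $\fa<\avec{F}$ in the random model. He showed that $\avec{F}=\aleph_1$ in the Cohen and Sacks models, and later \cite{Smythe2} that $\avec{F}=\nonM$ in all of the ``canonical'' models obtained by countable support iteration. None of these results distinguishes one field from another. The following questions are posed in \S5 of \cite{Smythe}, the first following \cite{BGA}:
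\begin{enumerate}[label=\textup{\arabic*.}]
\item Can $\avec{F}$ be smaller than $\fa$?
\item Can two fields, such as $\F_2$ and $\Q$, give different values of $\avec{F}$?
\end{enumerate}

We answer both positively, in a single model.

\begin{thm}\label{thm:main}
Assume $\CH$. Let $K$ be a countably infinite field and $\lambda>\aleph_2$ a regular cardinal with $\lambda^{\aleph_1}=\lambda$. There is a ccc forcing extension in which
\[
\fp=\nonM=\avec{K}=\aleph_2<\lambda=\avec{\F_2}=\fa=\fc.
\]
\end{thm}

In \cite{Smythe2}, Smythe asks more broadly for a model in which some two of the cardinals $\avec{F}$, $\fa_e$, $\fa_p$ and $\fa_g$ differ. The last three are the least sizes of a maximal eventually different family of functions, of one of permutations, and of a maximal cofinitary group. Theorem \ref{thm:main} provides such a model.

The usual ways of making $\fa$ larger than $\nonM$ are Shelah's ultrapowers and template iterations \cite{Shelah}. They extend a small almost disjoint family by an ``average'' of its members, which works equally well for subspaces over any field. We use instead a linear finite support iteration. It first adds a family $\{B_\beta:\beta<\omega_2\}$ over $K$, and then destroys all small mad families over $\F_2$. The difficulty is that a family over $\F_2$ may be tied to the $B_\beta$ by a map $z:E_{\F_2}\to E_K$ carrying its members into theirs, so that destroying one family threatens the other. Here the fields differ: the image under $z$ of a finite-dimensional space is finite, while a plane over $K$ contains infinitely many lines. This lets us cut all such ties by a preliminary forcing which leaves the $B_\beta$ enough room to meet every new subspace.

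Several ingredients come from earlier work. The $B_\beta$ are added by Smythe's version \cite[\S3]{Smythe} of Hechler's forcing \cite{Hechler}. Idempotent ultrafilters avoiding a mad family over $\F_2$, and the associated Mathias-type forcing, were used by Horowitz and Shelah \cite{HS} to show that no such family is analytic. Our choice of an $\omega_1$-sequence inside a mad family is in the spirit of Dow's construction of Luzin subfamilies \cite{Dow}, and our ``patterns'' resemble the guardrails of Goldstern, Mej\'ia and Shelah \cite{GMS}.

In \S\ref{sec:forcing} we define the iteration. In \S\ref{sec:pres} we prove that the family over $K$ is maximal in the final model (Proposition \ref{prop:pres}), and in \S\ref{sec:destr} that no small mad family over $\F_2$, or on $\omega$, survives (Proposition \ref{prop:destr}). Some remarks and questions are collected in \S\ref{sec:fin}.

\section{Forcing: The iterands}\label{sec:forcing}

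Fix a ground model $\V$, a field $K$ and a cardinal $\lambda$ as in Theorem \ref{thm:main}. Put $E=E_K$ and $W=E_{\F_2}$. We write $\langle\cdot\rangle$ for linear span and $E_m$ for the space of vectors in $E$ supported in $[0,m]$. A \emph{line} is a one-dimensional subspace. The \emph{tails} of a subspace $Y$ are the sets $Y/m=\{y\in Y\setminus\{0\}:y>m\}$. If $Y$ is infinite-dimensional, then so is each subspace $Y/m\cup\{0\}$.

We will define a finite support iteration $(\P_\xi,\dot\Q_\xi)_{\xi<\lambda}$, with limit $\P=\P_\lambda$. Every condition of $\Q_\xi$ will have a \emph{stem}, taken from a countable set in $\V$, and finitely many conditions with the same stem will have a common extension. In particular, $\P$ is ccc. In the three posets defined explicitly below, the stem is the first coordinate.

\subsection*{The family over $K$}
We need a form of Lemma 2.3(b) of \cite{Smythe}.

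\begin{lemma}\label{lem:cut}
If $B$ is a block subspace and $s$ a finite block sequence in $E$, there is an $m$ such that $\langle s\concat x\rangle\cap B\subseteq\langle s\rangle$ whenever $x>m$ and $x\notin B$.
\end{lemma}

\begin{proof}
Choose $m$ with $\langle s\rangle\subseteq E_m$ which is the maximum of the support of a vector in the block basis of $B$. Deleting the coordinates in $[0,m]$ maps $B$ into itself. So if $y\in\langle s\rangle$ and $y+\alpha x\in B$, then $\alpha x\in B$, and $\alpha=0$.
\end{proof}

Each stage $\beta<\omega_2$ adds a block subspace $B_\beta$ of $E$. For finite $w\subseteq\omega_2$, write $B_w=\bigcup_{\gamma\in w}B_\gamma$. Conditions in $\Q_\beta$ are triples $(s,l,w)$, where $s$ is a finite block sequence in $E$, $l\in\omega$, and $w\subseteq\beta$ is finite. We put $(s',l',w')\leq(s,l,w)$ if $s'\sqsupseteq s$, $l'\geq l$, $w'\supseteq w$, the new entries of $s'$ are above $l$, and $\langle s'\rangle\cap B_w\subseteq\langle s\rangle$. Let $B_\beta$ be the span of the generic sequence.

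Inductively, no $B_\gamma$ with $\gamma<\beta$ contains a tail of $E$, since its supports omit infinitely many integers by genericity. As $K$ is infinite, no $B_w$ contains a tail either. By Lemma \ref{lem:cut}, $B_\beta$ is thus infinite-dimensional, and it is almost disjoint from each earlier $B_\gamma$. Note that $(s,l,w)$ forces
\begin{equation}\label{eq:promise}
\langle s\rangle\subseteq B_\beta\quad\text{and}\quad B_\beta\cap(E_l\cup B_w)\subseteq\langle s\rangle.
\end{equation}

The remaining definitions are made in extensions containing $(B_\beta)_{\beta<\omega_2}$. A \emph{closed set} is a finite union of finite-dimensional subspaces of $E$ and spaces $B_\beta$. A \emph{box} in $E^k$ is a product of $k$ complements of closed sets. Closed sets and boxes always come with such a description, which is an object of $\V$, and they \emph{mention} the ordinals $\beta$ which occur in it.

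\begin{lemma}\label{lem:compact}
Every family of boxes in $E^k$ has a finite subfamily with the same union.
\end{lemma}

\begin{proof}
Consider the products $L$ of $k$ spaces, each of which is $E$, some $B_\beta$, or finite-dimensional. They are closed under intersection and well-founded under inclusion. We show by induction on $L$ that the part of $L$ covered by the family is covered by finitely many of its members. This is trivial if no member meets $L$. If a member $O$ meets $L$, then $L\setminus O$ is a finite union of smaller products, to which the induction hypothesis applies.
\end{proof}

\subsection*{Avoidance trees}
The second poset will be used to cut ties.

\begin{defn}
An \emph{avoidance tree} consists of a nonempty tree $T$ of finite block sequences in $W$, a finite set $\zeta(t)\subseteq E$ for each $t\in T$, and a countable set $\Gamma\subseteq\omega_2$, such that for all $m\in\omega$ and finite $w\subseteq\omega_2\setminus\Gamma$, every node of $T$ has an immediate successor $t$ with $\zeta(t)\cap(E_m\cup B_w)=\emptyset$.
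\end{defn}

Its poset consists of the triples $(t,m,w)$ with $t\in T$, $m\in\omega$ and $w\subseteq\omega_2\setminus\Gamma$ finite. We put $(t',m',w')\leq(t,m,w)$ if $t'\sqsupseteq t$, $m'\geq m$, $w'\supseteq w$, and $\zeta(t'')$ misses $E_m\cup B_w$ whenever $t\sqsubset t''\sqsubseteq t'$. It adds an infinite branch $X$ of $T$ such that
\begin{equation}\label{eq:branch}
\text{each $E_m$, and each $B_\beta$ with $\beta\notin\Gamma$, misses $\zeta(X\restr k)$ for all large $k$.}
\end{equation}

\subsection*{Tests}
The third poset will destroy mad families. Let $\vec Y=(Y_\nu)_{\nu<\omega_1}$ be a sequence of subspaces of $W$.

\begin{defn}
A \emph{test} $\tau$ consists of a nonempty set $S\subseteq E^k$ in $\V$, for some $k\geq1$, and a family of boxes $(O_\nu)_{\nu\in I}$ in $E^k$, where $I\subseteq\omega_1$, such that each point of $S$ lies in $O_\nu$ for uncountably many $\nu$, and each ordinal is mentioned by $O_\nu$ for only countably many $\nu$. Let $U(\tau)$ be the set of $v\in W$ such that for every $\bar x\in S$, the set
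\begin{equation}\label{eq:test}
\{\nu\in I:v\in Y_\nu\text{ and }\bar x\in O_\nu\}
\end{equation}
is uncountable. The sets $U(\tau)$ all contain $0$, and generate a filter $\LF(\vec Y)$. We call $\vec Y$ \emph{admissible} if every member of $\LF(\vec Y)$ meets every tail of $W$.
\end{defn}

There are only countably many sets (\ref{eq:test}), so those which are countable have a common bound below $\omega_1$, which we call a \emph{threshold} for $\tau$. Then $v\in U(\tau)$ if and only if $S$ is covered by the boxes $O_\nu$ with $v\in Y_\nu$ and $\nu$ above the threshold.

If $v\in U(\tau)$, then keeping only the $\nu$ with $v\in Y_\nu$ gives a test $\tau'$. Since the $Y_\nu$ are subspaces, $U(\tau')\subseteq U(\tau)+v$. Hence
\begin{equation}\label{eq:shift}
v\in U(\tau)\quad\text{implies}\quad U(\tau)+v\in\LF(\vec Y).
\end{equation}

The poset of an admissible $\vec Y$ consists of the pairs $(t,c)$, where $t$ is a finite block sequence in $W$ and $c\in\LF(\vec Y)$. We put $(t\concat r,c')\leq(t,c)$ if $\langle r\rangle+c'\subseteq c$. Given $(t,c)$, admissibility and (\ref{eq:shift}) provide a $v$ above $t$ with $c+v\in\LF(\vec Y)$, and then $(t\concat v,c\cap(c+v))\leq(t,c)$. So this poset adds an infinite block sequence $X$. If $(t,c)$ is in the generic filter, then $X=t\concat X'$ with $\langle X'\rangle\subseteq c$. In particular, each member of $\LF(\vec Y)$ contains a tail of $\langle X\rangle$.

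\subsection*{The iteration}
Each stage $\xi$ with $\omega_2\leq\xi<\lambda$ is of one of three kinds. At a \emph{small stage}, $\Q_\xi$ is a $\sigma$-centered poset with underlying set $\omega_1$, and the stem of a condition is the index of its centered piece. At a \emph{tree stage}, $\Q_\xi$ is the poset of an avoidance tree. At a \emph{filter stage}, it is the poset of an admissible sequence, with $\LF(\vec Y)$ computed in the extension by $\P_\xi$. Conditions of $\P$ are finite partial functions. Their values are objects of $\V$, except at filter stages, where they are pairs $(t,\dot c)$ with $\dot c$ a nice name.

As $\lambda^{\aleph_1}=\lambda$, standard bookkeeping ensures that every $\sigma$-centered poset on $\omega_1$, every avoidance tree and every admissible sequence of the final model is used at cofinally many stages. Here we use that tests remain tests in ccc extensions, so admissibility passes down to intermediate models. When the bookkeeping presents an unsuitable object, we use a default of the same kind, such as a tree with $\zeta\equiv\emptyset$ or the sequence $Y_\nu\equiv W$. Thus $\P$ forces $\fc=\lambda$ and $\MA_{\aleph_1}(\sigma\text{-centered})$.

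For the rest of the article, $G$ is $\V$-generic for $\P$, $G_\xi=G\cap\P_\xi$, and $G(\xi)$ is the induced filter on $\Q_\xi$.

\section{Preservation: The infinite field}\label{sec:pres}

\begin{prop}\label{prop:pres}
In $\V[G]$, the family $\{B_\beta:\beta<\omega_2\}$ is mad.
\end{prop}

The proof takes several steps. In $\V$, fix $N\prec H(\chi)$, with $\chi$ large, which has size $\aleph_1$, is closed under $\omega$-sequences, and contains $K$ and the iteration. By $\CH$, any given name belongs to such an $N$. Put
\[
\delta=N\cap\omega_2,\qquad H=G\cap N,\qquad M_\xi=\V[H\cap\P_\xi],\qquad M=M_\lambda.
\]
We will show that $B_\delta$ has infinite-dimensional intersection with every subspace in $M$ which is almost disjoint from all the earlier $B_\beta$.

We first recall some standard consequences of the ccc. A maximal antichain of $\P\cap N$ is countable, so it lies in $N$ and is maximal in $\P$. In the same way, each $\P_\xi\cap N$ is a complete suborder of $\P$; for $\xi\notin N$ it equals $\P_{\xi'}\cap N$, where $\xi'$ is the next ordinal of $N$. Also $M_\delta=\V[G_\delta]$. Now let $\xi\in N$. A statement about $\P_\xi$-names in $N$ is decided by a maximal antichain in $N$. Hence $M_\xi$ and $N[G_\xi]$ have the same reals, every $\omega_1$-sequence of reals in $N[G_\xi]$ lies in $M_\xi$, and $a\cap M_\xi\in M_\xi$ for every set of reals $a\in N[G_\xi]$. For $\xi<\lambda$ in $N$, the poset $\Q^N_\xi=\Q_\xi\cap N[G_\xi]$ lies in $M_\xi$. Its maximal antichains in $M_\xi$ are countable, so they lie in $N[G_\xi]$ and are maximal in $\Q_\xi$. Thus the filter $G(\xi)\cap\Q^N_\xi$, which lies in $M_{\xi+1}$, is generic over $M_\xi$.

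Let $\B_\xi\in M_\xi$ be the Boolean completion of $\P_\xi$ modulo the filter generated by $H\cap\P_\xi$. An element is nonzero exactly when it is compatible with every member of $H\cap\P_\xi$, or equivalently of $H$. So the $\B_\xi$ form an increasing chain. The nonzero elements coming from $\P_\xi$ are dense in $\B_\xi$, and $\V[G_\xi]$ is a $\B_\xi$-generic extension of $M_\xi$. From now on, ``forces'' refers to these quotients. We write $[q]_\xi\in\B_{\xi+1}$ for the Boolean value of ``$q\in G(\xi)$''. Unwinding the definitions gives:
\begin{itemize}
\item[$(*)$] Let $\xi\in N$ and $u\in\B_\xi$. Suppose that for every $q\in G(\xi)\cap\Q_\xi^N$, some nonzero $u'\leq u$ in $\B_\xi$ forces that $q,\dot q_1,\ldots,\dot q_n$ have a common extension in $\Q_\xi$. Then $u\wedge\bigwedge_i[\dot q_i]_\xi\neq0$. For $\xi\notin N$, the same holds with no mention of $q$.
\end{itemize}

\subsection*{Certificates}
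A set $R\subseteq E$ is \emph{thin} if it is a union of lines, only finitely many of which lie in any one $E_l$. A set is \emph{large} if it has the form
\begin{equation}\label{eq:large}
\Lambda=(E/m)\setminus(B_w\cup R),
\end{equation}
where $m\in\omega$, $w\subseteq\delta$ is finite, and $R$ is thin. Finite intersections of large sets are large. The next lemma is the essential use of the hypothesis on $K$.

\begin{lemma}\label{lem:large}
If $\Lambda$ is as in \textup{(\ref{eq:large})} and $Z$ is an infinite-dimensional subspace almost disjoint from each $B_\beta$ with $\beta\in w$, then $\Lambda$ meets every tail of $Z$. In particular, $\Lambda$ meets every tail of $E$.
\end{lemma}

\begin{proof}
For large $n$, the tail $Z/n$ misses $B_w$. A plane in $Z/n\cup\{0\}$ contains infinitely many lines, and only finitely many of them lie in $R$. For the last assertion, take $Z=B_\beta$ with $\beta\in\delta\setminus w$.
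\end{proof}

A \emph{pattern} is a finite partial function on $[\delta,\lambda)$ whose value at $\xi$ is a possible stem for stage $\xi$. Patterns are \emph{compatible} if their union is a function.

\begin{defn}\label{def:system}
Let $\delta<\xi\leq\lambda$. A \emph{system} for $\xi$ is a set $\LC\in M_\xi$ of triples $(u,\sigma,\Lambda)$, called \emph{certificates}, where $u\in\B_\xi$, $\sigma$ is a pattern with domain contained in $\xi$, and $\Lambda$ is large in $M_\xi$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every nonzero element of $\B_\xi$ lies above the first entry of a certificate.
\item Let $(u_i,\sigma_i,\Lambda_i)$, $i<n$, be certificates and $s$ a finite block sequence such that the $\sigma_i$ and $\{(\delta,s)\}$ are compatible. If $x\in\bigcap_i\Lambda_i$ is above $s$ and $l\in\omega$, then
\[
[(s\concat x,l,\emptyset)]_\delta\wedge\bigwedge_{i<n}u_i\neq0.
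\]
\item $(1,\emptyset,E/0)$ is a certificate. So is $([(s,l,w)]_\beta,\{(\beta,s)\},E/0)$, whenever $\delta<\beta<\min\{\xi,\omega_2\}$ and $(s,l,w)\in\Q_\beta$.
\end{enumerate}
\end{defn}

Enlarging patterns does not affect (ii), so we always close a system under this operation. By the \emph{meet} of some certificates we mean the meet of their first entries. By (ii) and Lemma \ref{lem:large}, finitely many certificates with compatible patterns have nonzero meet.

\subsection*{Reflecting tests}
Let $\LC$ be a system for $\xi$, where $\omega_2\leq\xi\leq\lambda$. Let $\vec Y\in M_\xi$, and suppose that a nonzero $u\in\B_\xi$ forces $\dot c\in\LF(\vec Y)$. Working in $M_\xi$, we construct an object which we call a \emph{fan} for $(u,\dot c)$.

Choose a nonzero $u'\leq u$ and names for tests $\dot\tau_0,\ldots,\dot\tau_{n}$ such that $u'$ forces $\bigcap_{h\leq n}U(\dot\tau_h)\subseteq\dot c$, decides the set $S_h\subseteq E^{k_h}$ of each $\dot\tau_h$, and decides a common threshold. By recursion on $\iota<\omega_1$, choose a certificate $(u_\iota,\sigma_\iota,\Lambda_\iota)$ with $u_\iota\leq u'$, finite sets $F^h_\iota\subseteq\omega_1$ for $h\leq n$, and descriptions of boxes $O^h_\nu$ for $\nu\in F^h_\iota$, so that:
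\begin{itemize}
\item $u_\iota$ forces that $O^h_\nu$ is the $\nu$th box of $\dot\tau_h$, and that these boxes cover $S_h$;
\item the $F^h_\iota$ lie above the threshold and above all earlier such sets;
\item the boxes chosen at step $\iota$ mention neither $\delta$ nor any ordinal mentioned at an earlier step;
\item every $\beta>\delta$ mentioned at step $\iota$ lies in $\dom(\sigma_\iota)$.
\end{itemize}
This is possible because the second and third requirements exclude only countably many boxes of $\dot\tau_h$. It is forced that the others cover $S_h$, hence that finitely many of them do, by Lemma \ref{lem:compact}. We decide these, apply (i), and enlarge the pattern.

After thinning out and reindexing, we may assume that the domains of the $\sigma_\iota$ form a $\Delta$-system, on whose root they all equal a pattern $\sigma$, and that
\begin{equation}\label{eq:fan}
\Lambda_\iota=(E/m)\setminus(B_w\cup B_{w_\iota}\cup R_\iota),
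\end{equation}
where $m$ and $w$ are fixed, the $w_\iota$ are pairwise disjoint, and the $R_\iota$ are thin.

For $\nu\in F^h_\iota$, obtain a box $\tilde O^h_\nu\in M_\xi$ from $O^h_\nu$ by replacing each $B_\beta$ with $\beta>\delta$ by $\langle\sigma_\iota(\beta)\rangle$. These finitely many boxes cover $S_h$. Indeed, the meet of $u_\iota$ with the relevant elements $[(\sigma_\iota(\beta),0,\emptyset)]_\beta$ is nonzero, and it forces $O^h_\nu\subseteq\tilde O^h_\nu$.

Say that $J\subseteq\omega_1$ \emph{secures} $v\in W$ if for all $h\leq n$ and $\bar x\in S_h$, there are uncountably many $\iota\in J$ for which some $\nu\in F^h_\iota$ satisfies $v\in Y_\nu$ and $\bar x\in\tilde O^h_\nu$. We have just seen that every uncountable $J$ secures $0$. The next two lemmas are statements in $M_\xi$ about a given fan.

\begin{lemma}\label{lem:secure}
Suppose that $J$ secures $v$ and $\rho$ is a pattern compatible with $\sigma$. Then there are finitely many certificates whose patterns, together with $\rho$, are compatible, and whose meet is below $u$ and forces $\dot c+v\in\LF(\vec Y)$. Each of them is either $(u_\iota,\sigma_\iota,\Lambda_\iota)$ for some $\iota\in J$, or has third entry $E/0$.
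\end{lemma}

\begin{proof}
Discard the finitely many $\iota\in J$ for which $\sigma_\iota$ is incompatible with $\rho$. For each $h$, use Lemma \ref{lem:compact} to choose $k_h+1$ pairwise disjoint finite sets $J^h_j\subseteq J$ such that, for each $j$, the set $S_h$ is covered by the boxes $\tilde O^h_\nu$ with $\iota\in J^h_j$, $\nu\in F^h_\iota$ and $v\in Y_\nu$. Let $w^*$ be the set of $\beta>\delta$ mentioned at the steps $\iota$ so chosen. Each $\beta\in w^*$ is mentioned at a unique step $\iota$; put $s_\beta=\sigma_\iota(\beta)$. Take the certificates of the chosen steps, together with those given by (iii) for $[(s_\beta,0,w^*\cap\beta)]_\beta$, where $\beta\in w^*$.

Argue below their meet. By (\ref{eq:promise}), the sets $B_\beta\setminus\langle s_\beta\rangle$, for $\beta\in w^*$, are pairwise disjoint. Given $\bar x\in S_h$, at most $k_h$ of these sets contain a coordinate of $\bar x$. So for some $j$, none of the corresponding $\beta$ is mentioned at a step in $J^h_j$. Choose $\iota\in J^h_j$ and $\nu\in F^h_\iota$ with $v\in Y_\nu$ and $\bar x\in\tilde O^h_\nu$. Then $\bar x\in O^h_\nu$. As $\nu$ is above the threshold and $\bar x$ was arbitrary, $v\in U(\dot\tau_h)$. This holds for every $h$, so $\dot c+v\in\LF(\vec Y)$ by (\ref{eq:shift}).
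\end{proof}

An \emph{inner test} is a test in $M_\xi$ which mentions only ordinals below $\delta$.

\begin{lemma}\label{lem:inner}
Let $S\subseteq E$ be in $\V$, and let $C_\iota$, for $\iota<\omega_1$, be closed sets which mention pairwise disjoint subsets of $\delta$. Put $J(x)=\{\iota:x\notin C_\iota\}$, and suppose that $J(x)$ secures $v_0$ for every $x\in S$.
\begin{enumerate}
\item There is a finite intersection $d$ of sets $U(\tau)$, with $\tau$ an inner test, such that $J(x)$ secures $v_0+v$ for all $x\in S$ and $v\in d$.
\item If $\omega_1$ is the union of a countable directed family of sets, then for some $J$ in this family, $J\cap J(x)$ secures $v_0$ for all $x\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S\neq\emptyset$. For each $h$, the set $S_h\times S$ and the boxes
\[
\tilde O^h_\nu\times(E\setminus C_\iota),\qquad\text{for $\iota<\omega_1$ and $\nu\in F^h_\iota$ with $v_0\in Y_\nu$,}
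\]
form an inner test $\tau'_h$, indexed by these $\nu$. Then $d=\bigcap_hU(\tau_h')$ satisfies (a).

For (b), let $P^h_J$ be the set of points lying in uncountably many of the displayed boxes with $\iota\in J$. Since $E$ is countable, $P^h_J$ is the union of those boxes with $\iota\in J$ sufficiently large. The sets $P^h_J$ increase with $J$, and they cover $S_h\times S$ because the family is countable. By Lemma \ref{lem:compact} and directedness, a single $J$ has $S_h\times S\subseteq P^h_J$ for every $h$.
\end{proof}

\subsection*{The induction}
We can now pass through the iteration.

\begin{lemma}\label{lem:systems}
There is a system for every $\xi$ with $\delta<\xi\leq\lambda$.
\end{lemma}

\begin{proof}
We build an increasing sequence of systems $\LC_\xi$. Formally, we choose $(\P_\xi\cap N)$-names for them by recursion in $\V$. At a limit $\xi$, the union of the earlier systems therefore lies in $M_\xi$, and it is a system since supports are finite.

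For $\LC_{\delta+1}$, take $(1,\emptyset,E/0)$ and, for each $q=(s,l,w)\in\Q_\delta$, the triple
\[
([q]_\delta,\ \{(\delta,s)\},\ (E/m)\setminus B_w),
\]
where $m\geq l$ is as in Lemma \ref{lem:cut} for $s$ and every $B_\beta$ with $\beta\in w$. Since $\P_\delta\subseteq N$, (i) holds. In (ii), the conditions $(s,l_i,w_i)$ involved have the common extension $(s\concat x,l',\bigcup_iw_i)$ for all large $l'$.

Given $\LC_\xi$, we add new certificates to form $\LC_{\xi+1}$. There are four cases.

\medskip
\emph{Case 1: $\xi\notin N$.} Whenever $(u,\sigma,\Lambda)\in\LC_\xi$ and $u$ forces that $\dot q\in\Q_\xi$ has stem $j$, add
\[
(u\wedge[\dot q]_\xi,\ \sigma\cup\{(\xi,j)\},\ \Lambda).
\]
Then (i) is clear, and (ii) follows from $(*)$, as conditions with the same stem have a common extension. This case includes all $\xi$ with $\delta<\xi<\omega_2$, and there the certificate $(1,\emptyset,E/0)$ gives (iii).

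\medskip
\emph{Case 2: $\xi\in N$ is a small stage.} Here $\Q_\xi=\Q_\xi^N$, so each $[q]_\xi$ is $0$ or $1$ and $\B_\xi$ is dense in $\B_{\xi+1}$. No new certificates are needed.

\medskip
\emph{Case 3: $\xi\in N$ is a tree stage.} The tree lies in $M_\xi$, and $\Q^N_\xi$ consists of the conditions $(t,m,w)$ with $w\subseteq\delta$. Let $X\in M_{\xi+1}$ be the generic branch. Consider $(u,\sigma,\Lambda)\in\LC_\xi$ and $(t,m,w)\in\Q_\xi$ such that
\begin{itemize}
\item $(t,m,w\cap\delta)\in G(\xi)$, and
\item for all $\beta\in\{\delta\}\cup(w\setminus\delta)$, $\sigma(\beta)$ is defined and $\langle\sigma(\beta)\rangle\subseteq E_m$.
\end{itemize}
The set $Z_t=\bigcup_{k>|t|}\zeta(X\restr k)$ misses $E_m$, and has finite intersection with each $E_l$ by (\ref{eq:branch}). From each member of $Z_t$, delete the coordinates up to the end of $\sigma(\delta)$, and let $R$ be the union of the lines spanned by the resulting vectors. Deletion does not change the maximum of the support, so $R$ is thin. If $x\notin R$ is above $\sigma(\delta)$, then $\langle\sigma(\delta)\concat x\rangle$ misses $Z_t$. Add the certificate
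\[
(u\wedge[(t,m,w)]_\xi,\ \sigma,\ \Lambda\setminus R).
\]

To check (ii), fix finitely many certificates and $s$, $x$, $l$ as in its statement. Let the new certificates among them come from conditions $(t_i,m_i,w_i)$, and let $\rho$ be the union of all the patterns. Let $q=(t',m',w')\in G(\xi)\cap\Q^N_\xi$; we may assume that it extends each $(t_i,m_i,w_i\cap\delta)$. Choose $l'\geq l$ with $\zeta(t'')\subseteq E_{l'}$ for all $t''\sqsubseteq t'$. By (ii) and (iii) for $\LC_\xi$, the underlying certificates from $\LC_\xi$ have nonzero meet with $[(s\concat x,l',\emptyset)]_\delta$ and with all the $[(\rho(\beta),l',\emptyset)]_\beta$ for $\beta>\delta$ in $\bigcup_iw_i$. By (\ref{eq:promise}), this meet forces that $Z_{t_i}\cap E_{l'}$ misses $B_\beta$ for every $\beta\in w_i\setminus\delta$. So it forces that $(t',m',w'\cup\bigcup_iw_i)$ extends $q$ and each $(t_i,m_i,w_i)$. Now apply $(*)$.

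To check (i), let $p\in\P_{\xi+1}$ be nonzero in $\B_{\xi+1}$, with $p(\xi)=(t_0,m,w)$. Then $t_0\sqsubset X$. For each node $t\sqsupseteq t_0$, let $u_t\in\B_\xi$ be the meet of $p\restr\xi$ with the Boolean value of ``$(t,m,w)\leq(t_0,m,w)$''. If $t\sqsubset X$, then $p\leq u_t$, so $u_t\neq0$. In $M_\xi$, choose a certificate below each nonzero $u_t$, with pattern defined on $\{\delta\}\cup(w\setminus\delta)$, and choose $m_t\geq m$ so that $E_{m_t}$ contains the values of the pattern there. By genericity over $M_\xi$, we have $(t,m_t,w\cap\delta)\in G(\xi)$ for some $t\sqsupseteq t_0$. The new certificate formed from the chosen one and $(t,m_t,w)$ lies below $p$.

\medskip
\emph{Case 4: $\xi\in N$ is a filter stage.} The sequence $\vec Y$ lies in $M_\xi$, and $\Q^N_\xi$ consists of the conditions $(t,c)$ with $c\in M_\xi$. Note that $U(\tau)\in\LF(\vec Y)\cap M_\xi$ for every inner test $\tau$. Let $X\in M_{\xi+1}$ be the generic block sequence.

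In $M_\xi$, make the following choices for each pair $(u,\dot c)$ such that $u\in\B_\xi$ is nonzero and forces $\dot c\in\LF(\vec Y)$. Fix a fan, with root $\sigma$ and with notation as in (\ref{eq:fan}). Split $\omega_1$ into pairs. For each pair $\{\iota,\iota'\}$, the set $B_{w_\iota}\cap B_{w_{\iota'}}$ lies in some $E_{m'}$, so one $m'\geq m$ serves uncountably many pairs. Thus $J(x)=\{\iota:x\notin B_{w_\iota}\}$ is uncountable for every $x>m'$. By Lemma \ref{lem:inner}(a) with $v_0=0$, fix $d=d(u,\dot c)\in\LF(\vec Y)\cap M_\xi$ such that
\begin{equation}\label{eq:d}
J(x)\text{ secures }v\quad\text{for all $x>m'$ and $v\in d$.}
\end{equation}
Put $J'(x)=\{\iota:x\notin B_{w_\iota}\cup R_\iota\}$.

Suppose now that $(t,d)\in G(\xi)$, and write $X=t\concat X'$. Let $R$ be the union of the lines $\langle x\rangle$, for $x>m'$, such that $J'(x)$ fails to secure some member of $\langle X'\rangle$.

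\begin{claim}
$R$ is thin.
\end{claim}

\begin{proof}[Proof of claim.]
Fix $l$ and a condition $(t\concat r,c)\leq(t,d)$ in $\Q^N_\xi$. The set $\langle r\rangle$ is finite and contained in $d$. As $L$ ranges over finite unions of lines, the sets $\{\iota:R_\iota\cap E_l\subseteq L\}$ form a countable directed family with union $\omega_1$. By (\ref{eq:d}) and Lemma \ref{lem:inner}(b), there is an $L$ such that $J'(x)$ secures every $v_0\in\langle r\rangle$ for all $x$ in
\[
S=(E_l\cap E/m')\setminus L.
\]
Apply Lemma \ref{lem:inner}(a) to this $S$, the closed sets $B_{w_\iota}\cup(R_\iota\cap E_l)$, and each $v_0\in\langle r\rangle$. We obtain $c'\subseteq c$ in $\LF(\vec Y)\cap M_\xi$ such that $J'(x)$ secures every member of $\langle r\rangle+c'$ for all $x\in S$. If $(t\concat r,c')\in G(\xi)$, then $\langle X'\rangle\subseteq\langle r\rangle+c'$, so each line of $R$ in $E_l$ lies in $L$. Conditions of this kind are dense below $(t,d)$, and the claim follows by genericity over $M_\xi$.
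\end{proof}

For each $(u,\dot c)$ and $t$ as above, add the certificate
\[
(u\wedge[(t,\dot c)]_\xi,\ \sigma,\ (E/m')\setminus(B_w\cup R)).
\]

To check (ii), fix finitely many certificates and $s$, $x$, $l$ as in its statement, and let the new ones come from $(u^i,\dot c^i)$ and $t^i$. Let $q=(t',c')\in G(\xi)\cap\Q^N_\xi$; we may assume that $t'=t^i\concat r^i$ for each $i$. In the $i$th fan, $J'(x)$ secures every $v\in\langle r^i\rangle$, and $x\in\Lambda_\iota$ for all $\iota\in J'(x)$. Apply Lemma \ref{lem:secure} with $J=J'(x)$ to the finitely many pairs $(i,v)$ in turn. Each time, let $\rho$ be the union of $\{(\delta,s)\}$, the given patterns, and all the patterns produced so far. The certificates produced, together with the given ones from $\LC_\xi$, satisfy the hypothesis of (ii) for $\LC_\xi$, with the same $s$ and $x$. So their meet with $[(s\concat x,l,\emptyset)]_\delta$ is nonzero. It lies below each $u^i$ and forces that
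\[
\Bigl(t',\ c'\cap\bigcap_i\bigcap_{v\in\langle r^i\rangle}(\dot c^i+v)\Bigr)
\]
is a condition. This condition extends $q$ and each $(t^i,\dot c^i)$, so $(*)$ applies.

To check (i), let $p\in\P_{\xi+1}$ be nonzero in $\B_{\xi+1}$, with $p(\xi)=(t_0,\dot c)$. Again $t_0\sqsubset X$. For $t=t_0\concat r$, let $\dot c_t$ name $\bigcap_{v\in\langle r\rangle}(\dot c+v)$, and let $u_t$ be the meet of $p\restr\xi$ with the Boolean value of ``$\dot c_t\in\LF(\vec Y)$''. If $t\sqsubset X$, then $p\leq u_t$, so $u_t\neq0$. By genericity over $M_\xi$, we have $(t,d(u_t,\dot c_t))\in G(\xi)$ for some $t\sqsupseteq t_0$. Then $u_t\wedge[(t,\dot c_t)]_\xi$ is the first entry of a certificate, and it lies below $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pres}.]
Suppose that an infinite-dimensional subspace $Z\in\V[G]$ is almost disjoint from every $B_\beta$. Choose $N$ to contain a name for $Z$, so that $Z\in M$, and fix $n\in\omega$. Below any nonzero element of $\B_\lambda$ there is a certificate $(u,\sigma,\Lambda)$ with $\delta\in\dom(\sigma)$. By Lemma \ref{lem:large}, pick $x\in\Lambda\cap Z/n$ above $\sigma(\delta)$. Then $u\wedge[(\sigma(\delta)\concat x,0,\emptyset)]_\delta$ is nonzero and forces $x\in B_\delta$. By genericity over $M$, $B_\delta$ meets every tail of $Z$, a contradiction.
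\end{proof}

\section{Destruction: The field of order $2$}\label{sec:destr}

In this section we work in $\V[G]$. We use Hindman's theorem \cite{Hindman} in the following form: for any finite coloring of an infinite-dimensional subspace of $W$, there is a further infinite-dimensional subspace whose nonzero vectors have the same color.

An \emph{idempotent} is an ultrafilter $D$ on $W$ which contains every tail of $W$ and satisfies $D+D=D$, where
\[
D_1+D_2=\{c\subseteq W:\{v:c+v\in D_2\}\in D_1\}.
\]
When $D$ is understood, ``for most $v$'' means ``for all $v$ in some member of $D$''. So a property holds of most $v$ if and only if, for most $v$, it holds of $v+v'$ for most $v'$.

The following lemma cuts the ties described in \S\ref{sec:intro}. It is the reason for the tree stages.

\begin{lemma}\label{lem:untie}
Let $D$ be an idempotent, $\LD\subseteq D$ countable, and $\LZ$ a countable set of functions $W\to E$. There is a block subspace $X$ of $W$ such that:
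\begin{enumerate}
\item Every member of $\LD$ contains a tail of $X$.
\item Let $z\in\LZ$, and let $C$ be a finite-dimensional subspace of $E$ or one of the $B_\beta$. If $z$ maps a tail of some infinite-dimensional subspace of $X$ into $C$, then $z^{-1}(C)\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $z:W\to E$ is \emph{bounded at} $v$ if some finite-dimensional subspace contains $z(v+v')$ for most $v'$. In this case, let $L_z(v)$ be the least such subspace. Call $v$ \emph{stable} for $z$ if $L_z(v)$ is defined and equals $L_z(v+v')$ for most $v'$.

\begin{claim}
If $z$ is bounded at $v$, then $v+v'$ is stable for most $v'$.
\end{claim}

\begin{proof}[Proof of claim.]
By idempotence, $L_z(v+v')$ is defined and contained in $L_z(v)$ for most $v'$. So it has a fixed dimension $k$ for most $v'$. By idempotence again, for most $v'$, the space $L_z(v+v'+v'')$ has dimension $k$ for most $v''$. By the first sentence, applied to $v+v'$, it is also contained in $L_z(v+v')$ for most $v''$, and so the two are equal.
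\end{proof}

Consequently, either $z$ is unbounded at most $v$, or most $v$ are stable for $z$.

In each nonzero finite-dimensional subspace of $E$, fix a vector whose support has the largest possible maximum. Let $z^*(v)$ be the vector fixed in $L_z(v)$, or $0$ if this space is trivial or undefined. Enumerate $\LZ\cup\{z^*:z\in\LZ\}$ as $(z_i)_{i\in\omega}$. If $z_i$ is unbounded at $v$, then by almost disjointness, at most one $B_\beta$ contains $z_i(v+v')$ for most $v'$. Let $\Gamma$ be the countable set of all $\beta$ arising in this way.

Enlarge $\LD$, keeping it a countable subset of $D$, so that it contains each of the following sets or its complement, for all $z\in\LZ$:
\begin{itemize}
\item $\{v':z(v+v')\in C\}$, where $v\in W$ and $C$ is a finite-dimensional subspace or a $B_\beta$ with $\beta\in\Gamma$;
\item the set of $v$ at which $z$ is bounded, and the set of $v$ stable for $z$.
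\end{itemize}
List the sets $\{v\in c:c+v\in D\}$, for $c\in\LD$, as $(c_i)_{i\in\omega}$. By idempotence, $c_i\in D$ and $c_i+v\in D$ for all $v\in c_i$, as in the Galvin--Glazer proof of Hindman's theorem \cite{HStr}.

Define a tree $T$ of finite block sequences, starting from the empty one. For $t\in T$ and $v'$ above $t$, put $t\concat v'$ in $T$ if for all $i\leq|t|$ and $v\in\langle t\rangle$:
\begin{itemize}
\item if $v=0$ or $v\in c_i$, then $v+v'\in c_i$;
\item if $v$ is stable for $z_i$, then so is $v+v'$, and $L_{z_i}(v+v')=L_{z_i}(v)$.
\end{itemize}
Put $\zeta(\emptyset)=\emptyset$ and
\[
\zeta(t\concat v')=\{z_i(v+v'):i\leq|t|,\ v\in\langle t\rangle,\ z_i\text{ is unbounded at }v\}.
\]
Since $\langle t\rangle$ is finite, so is $\zeta(t\concat v')$. For the same reason, given $m$ and a finite $w\subseteq\omega_2\setminus\Gamma$, most $v'$ satisfy both $t\concat v'\in T$ and $\zeta(t\concat v')\cap(E_m\cup B_w)=\emptyset$. So $(T,\zeta,\Gamma)$ is an avoidance tree. It was used at some stage, and hence has a branch $(v_k)_{k\in\omega}$ satisfying (\ref{eq:branch}). Let $X$ be its span. By induction on the number of terms, every nonempty sum of distinct $v_k$ with $k\geq i$ lies in $c_i$. This proves (a), for the enlarged $\LD$.

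For (b), suppose that $Y\subseteq X$ is infinite-dimensional and $z$ maps $Y/m$ into $C$, but $z^{-1}(C)\notin D$. By (a), we must have $C=B_\beta$ with $\beta\notin\Gamma$. We first observe:
\begin{equation}\label{eq:limit}
\text{if $v\in Y/m\cup\{0\}$ and $z$ is bounded at $v$, then $L_z(v)\subseteq C$.}
\end{equation}
Indeed, by (a), $z(v+v')\in L_z(v)\cap C$ for all $v'$ in some tail of $Y$. By (a) again, this holds for most $v'$, and (\ref{eq:limit}) follows from the minimality of $L_z(v)$. In particular, $z$ is unbounded at $0$.

Suppose that $z$ is unbounded at most $v$. Take $y$ in a far tail of $Y$ and write $y=v+v_k$, where $v_k$ is its last term. Either $v=0$ or $v$ lies in a far tail of $X$, so $z$ is unbounded at $v$. Thus $z(y)\in\zeta(v_0,\ldots,v_k)\cap B_\beta$. As $k$ can be arbitrarily large, this contradicts (\ref{eq:branch}).

Suppose instead that most $v$ are stable for $z$. Then $z^*$ is unbounded at $0$. Otherwise, a single $E_l$ would contain $L_z(v)$ for most $v$, and $z$ would be bounded at $0$ by idempotence. Take $y$ in a far tail of $Y$, and let $v_k$ be its first term. By (a), $v_k$ is stable for $z$, so $L_z(y)=L_z(v_k)$ by the definition of $T$. By (\ref{eq:limit}), $z^*(v_k)\in\zeta(v_0,\ldots,v_k)\cap B_\beta$, which again contradicts (\ref{eq:branch}).
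\end{proof}

We treat mad families over $\F_2$ and on $\omega$ at the same time.

\begin{prop}\label{prop:destr}
Let $\LA$ be a family of subsets of $W$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the intersection of any two members of $\LA$ misses some tail of $W$;
\item every infinite-dimensional subspace of $W$ has an infinite-dimensional subspace $Y$ with $Y\setminus\{0\}$ contained in a member of $\LA$;
\item some idempotent $D$ contains no member of $\LA$.
\end{enumerate}
Then $|\LA|\geq\lambda$.
\end{prop}

\begin{proof}
Choose $N$ as in \S\ref{sec:pres} containing names for $\LA$ and $D$. Then $\LA\cap M$ and $D\cap M$ lie in $M$, which satisfies $\CH$. In $M$, enumerate $D\cap M$ as $(c_\gamma)_{\gamma<\omega_1}$ and the functions $W\to E$ as $(z_\gamma)_{\gamma<\omega_1}$. Still in $M$, recursively choose $A_\nu\in\LA\cap M$ and infinite-dimensional subspaces $Y_\nu$, with $Y_\nu\setminus\{0\}\subseteq A_\nu$, so that for all $\gamma<\nu$:
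\begin{itemize}
\item $c_\gamma\setminus A_\gamma$ contains a tail of $Y_\nu$;
\item $Y_\nu$ satisfies Lemma \ref{lem:untie}(b) for $z_\gamma$, whenever $C$ is finite-dimensional or a $B_\beta$ with $\beta<\delta$.
\end{itemize}
At step $\nu$, the countably many earlier objects are coded by a real of $M$, hence of $N[G]$. A suitable choice, even one which works for all $\beta<\omega_2$, exists in $\V[G]$ by Lemma \ref{lem:untie} and (ii). So one exists in $N[G]$ by elementarity. Note that the $A_\nu$ are distinct. Let $\vec Y=(Y_\nu)_{\nu<\omega_1}$.

\begin{claim}
$U(\tau)\in D$ for every inner test $\tau\in M$.
\end{claim}

\begin{proof}[Proof of claim.]
Work in $M$. Let $\tau$ be given by $S\subseteq E^k$ and $(O_\nu)_{\nu\in I}$, and suppose that $b=W\setminus U(\tau)\in D$. Choose $\bar z:W\to S$ so that for $v\in b$, the point $\bar z(v)$ witnesses $v\notin U(\tau)$. Let $\nu_0$ be a threshold for $\tau$ which exceeds the indices of $b$ and of the coordinate functions of $\bar z$ in our enumerations. The boxes $O_\nu$ with $\nu>\nu_0$ cover $S$, so finitely many of them do, by Lemma \ref{lem:compact}. Hence $\bar z^{-1}(O_\nu)\in D$ for some $\nu>\nu_0$ in $I$.

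A tail of $Y_\nu$ lies in $b$, and $\bar z(v)\notin O_\nu$ for every $v$ in this tail, as $\nu$ is above the threshold. By Hindman's theorem, there are $j<k$ and a subspace $C$ from the description of the $j$th factor of $O_\nu$ such that the $j$th coordinate $z$ of $\bar z$ maps a tail of an infinite-dimensional subspace of $Y_\nu$ into $C$. By the choice of $Y_\nu$, $z^{-1}(C)\in D$. But this set is disjoint from $\bar z^{-1}(O_\nu)$, a contradiction.
\end{proof}

Next we show that $\vec Y$ is admissible in $\V[G]$. Let $m\in\omega$, and let a nonzero $u\in\B_\lambda$ force $\dot c\in\LF(\vec Y)$. Using a system for $\lambda$, build a fan for $(u,\dot c)$. Apply Lemma \ref{lem:inner}(a) with $S=E$, $C_\iota=\emptyset$ and $v_0=0$. By the claim, the resulting set $d$ lies in $D$, so $\omega_1$ secures some $v>m$. Lemma \ref{lem:secure} gives a nonzero element below $u$ which forces $\dot c+v\in\LF(\vec Y)$, and in particular $v\in\dot c$. Admissibility follows by genericity over $M$.

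Finally, suppose that $|\LA|<\lambda$. There is a filter stage $\xi$ which uses $\vec Y$ and satisfies $\LA\subseteq\V[G_\xi]$. Let $X$ be the block sequence it adds. Given $A\in\LA$, by (i) there is an $m$ such that
\[
I=\{\nu:A\cap Y_\nu/m=\emptyset\}
\]
is uncountable. Taking $S=E$ and $O_\nu=E$ for $\nu\in I$ gives a test $\tau\in\V[G_\xi]$ such that $U(\tau)$ misses $A\cap W/m$. So $A$ misses a tail of $\langle X\rangle$. As $A$ was arbitrary, this contradicts (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
In $\V[G]$ we have $\fc=\lambda$, and $\fp\geq\aleph_2$ by $\MA_{\aleph_1}(\sigma\text{-centered})$. In $\ZFC$, $\fp\leq\nonM$ (see \cite{Blass}) and $\nonM\leq\avec{K}$ (Corollary 2.11 in \cite{Smythe}). Proposition \ref{prop:pres} gives $\avec{K}\leq\aleph_2$, so these three cardinals equal $\aleph_2$.

For the other two, we apply Proposition \ref{prop:destr}. The ultrafilters on $W$ which contain all tails form a compact semigroup under $+$. By the Ellis--Numakura lemma (see \cite{HStr}), each of its nonempty closed subsemigroups contains an idempotent.

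Let $\LA$ be an infinite mad family of subspaces of $W$. Conditions (i) and (ii) are immediate. Condition (iii) is Fact 9 of \cite{HS}, whose proof we recall. Consider the ultrafilters which contain all tails and no coset of a member of $\LA$. They form a closed subsemigroup, since translates of cosets are cosets. It is nonempty because, given finitely many such cosets, any other member of $\LA$ meets each of them in a finite set and has infinite tails. Thus $|\LA|\geq\lambda$, and $\avec{\F_2}=\lambda$.

Now let $\LA$ be an infinite mad family on $\omega$. For $A\in\LA$, put
\[
\hat A=\{v\in W\setminus\{0\}:\min\supp(v)\in A\}.
\]
The sets $\hat A$ satisfy (i). They satisfy (ii) because, by maximality, every infinite block sequence has an infinite subsequence in some $\hat A$, which then contains all nonzero sums of that subsequence. The ultrafilters which contain all tails and no $\hat A$ form a closed set. It is nonempty, as finitely many members of $\LA$ never cover a cofinite set. It is a subsemigroup, as $\hat A\in D_1+D_2$ if and only if $\hat A\in D_1$. So (iii) holds, and $\fa=\lambda$.
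\end{proof}

\section{Further remarks and open questions}\label{sec:fin}

Smythe also asks in \cite{Smythe} whether the word ``block'' matters in the definition of $\avec{F}$. Theorem \ref{thm:main} holds on either reading. Our small family over $K$ consists of block subspaces, while the lower bound over $\F_2$ was proved for arbitrary subspaces, so the two fields are separated in any case.

The two fields play quite different roles in the proof. Over a finite field every union of lines is thin, so Lemma \ref{lem:large} fails. On the other side, Lemma \ref{lem:untie} needs finite-dimensional subspaces of $W$ to be finite, and \S\ref{sec:destr} relies on Hindman's theorem for subspaces. The argument therefore places no finite field of order greater than $2$ on either side.

\begin{ques}
Can $\avec{F}$ take different values at two finite fields, or at two infinite fields?
\end{ques}

We also do not know whether the inequality in Theorem \ref{thm:main} can be reversed.

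\begin{ques}
Is $\avec{\F_2}<\avec{\Q}$ consistent with $\ZFC$?
\end{ques}

\end{document}
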